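\documentclass{amsart}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Elliptic Solitons with One Pole and Large Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-gap operators of order $n$ whose coefficients are elliptic functions with a single pole. Etingof and Rains conjectured that if all gaps between the local exponents are large, such an operator is cyclically symmetric, so that $n=2,3,4$ or $6$. We prove the conjecture for $n=5$. For every $n\ge7$ we prove it in each cone of comparable gaps, and hence for a set of gaps of density one.
\end{abstract}

\maketitle

\section{Introduction}

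This paper concerns the spectral problems
\begin{equation}\label{L}
L\Psi\equiv\Psi^{(n)}+u_2(x)\,\Psi^{(n-2)}+\dots+u_n(x)\,\Psi=\lambda\,\Psi,
\end{equation}
where the $u_j$ are elliptic functions with poles only at the points of the period lattice. The operator $L$ is \emph{finite-gap} if it commutes with an operator of order prime to $n$. Its exponents at $x=0$ are then integers $m_1>\dots>m_n$. We call the differences $q_i=m_i-m_{i+1}$ the \emph{gaps} of $L$, and denote the least and the greatest by $q_{\min}$ and $q_{\max}$.

Two infinite series are classical. Hermite integrated the Lam\'e equation ($n=2$) on every lattice. Halphen found a third-order series on the equianharmonic lattice; see \cite{U}. The link between the finite-gap property and meromorphy of all solutions is due to Gesztesy and Weikard \cite{GW}; see also \cite{CEO}. Brezhnev \cite{B} reduced the search for potentials solvable by Hermite's ansatz to the computation of a Gr\"obner basis, and listed the third-order one-pole potentials for the first two ans\"atze. Each choice of order and exponents requires a new computation.

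Etingof and Rains \cite{ER} carried the classification for $n=3$ up to $q_{\min}=22$. They also stated a conjecture for all orders \cite[Sect.\,2.5.3]{ER}: \emph{for each $n$ there is $N$ such that every finite-gap operator \eqref{L} with $q_{\min}\ge N$ is invariant under $x\mapsto e^{2\pi\ii/n}x$.} For $n=5$ and $n\ge7$ no lattice has this symmetry, so the conjecture says that no such operators exist. We know of no earlier proof of it for any of these orders.

We prove the conjecture for $n=5$. For each $n\ge7$ we prove that $q_{\min}=o(q_{\max})$ as $q_{\max}\to\infty$. In these orders this determines the outcome of the computation in \cite{B} for almost all exponents and all lattices at once.

Sect.\,2 contains the precise statement. In Sects.\,3--5 we treat comparable gaps by a semiclassical limit. Sect.\,6 deals with prime orders and gaps of different sizes. Examples are given in Sect.\,7, and the cases not covered are listed in Sect.\,8.

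Several ideas are borrowed. The minors in Sect.\,4 are analogues of the $Q$-functions of \cite{DDT}, and their asymptotics is of the kind studied in \cite{GMN}. Lemma~\ref{minors} is an instance of the Lagrangian property familiar from cluster coordinates \cite{DGG}. Sect.\,6 extends to all orders of perturbation a first-order argument from \cite[Sect.\,3.3]{ER}.

\section{Algebraic characterization of one-pole operators}

We use the following facts \cite[Sects.\,2.1--2.4]{ER}. A finite-gap operator \eqref{L} has a regular singularity at $0$, and its exponents are integers distinct modulo $n$. An operator \eqref{L} with a regular singularity is finite-gap if and only if all its solutions are meromorphic for all $\lambda$.

Write $u_j=\sum_{d\ge0}u_{j,d}\,x^{d-j}$. Then $u_{j,j-1}=0$, and the expansion of $\wp$ gives
\begin{equation}\label{tail}
u_{j,d}=\sum_{e=0}^{j-2}(-1)^{j-e}\binom{d-e-1}{j-e-1}G_{d-e}\,u_{j,e}\qquad(d>j).
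\end{equation}
Here $G_w$ is the Eisenstein series of weight $w$. It is zero for odd $w$, and is a polynomial in $G_4=g_2/60$ and $G_6=g_3/140$. A rescaling of $x$ multiplies $u_{j,d}$ and $G_d$ by $c^d$, and we call $d$ their \emph{weight}. A shift of $\lambda$ lets us assume $u_{n,n}=0$. We have
\[
Lx^s=\sum_{d\ge0}P_d(s)\,x^{s+d-n},\qquad P_0(s)=\prod_l(s-m_l),\qquad \deg P_d\le n-2\quad(d\ge1).
\]

For fixed exponents, the absence of logarithms for all $\lambda$ is a finite system of polynomial equations in $g_2,g_3$ and the $u_{j,d}$, $1\le d\le j$. Adjoin the equation $z\,(g_2^3-27g_3^2)=1$. We say that the gap vector $(q_i)$ \emph{occurs} if this system has a solution, that is, if its reduced Gr\"obner basis is not $\{1\}$.

\begin{theorem}\leavevmode
\begin{enumerate}
\item[$1)$] Let $n=5$ or $n\ge7$, and let $\varepsilon>0$. Only finitely many gap vectors with $q_{\min}\ge\varepsilon\,q_{\max}$ occur.
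\item[$2)$] For $n=5$ there is $N$ such that no gap vector with $q_{\min}\ge N$ occurs. Thus the Etingof--Rains conjecture holds for $n=5$.
\item[$3)$] For every prime $n\ge7$ there is $N$ such that no gap vector with $q_{\min}\ge N\,q_{\max}^{5/6}$ occurs.
\end{enumerate}
\end{theorem}

In the proofs we take a sequence of finite-gap operators with $\hbar=1/(m_1-m_n)\to0$, and pass to subsequences freely. Put
\[
v_{j,d}=\hbar^ju_{j,d},\qquad \Pi_d(\sigma)=\hbar^nP_d(\sigma/\hbar),\qquad \xi_l=\lim\hbar m_l .
\]
For $d\ge1$,
\[
\Pi_d(\sigma)=\sum_{j=2}^nv_{j,d}\prod_{l=0}^{n-j-1}(\sigma-l\hbar).
\]
Since $\sum m_l=n(n-1)/2$, we have $\sum\xi_l=0$ and $\xi_1-\xi_n=1$. The $v_{j,0}$ converge, and
\begin{equation}\label{v2}
\lim v_{2,0}=-\tfrac12\sum\xi_l^2<0,\qquad v_{2,4}=3G_4v_{2,0},\qquad v_{2,6}=5G_6v_{2,0}.
\end{equation}
Throughout, $\omega=e^{2\pi\ii/n}$.

\section{The limit curve and its periods}

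In Sects.\,3--5 we assume $n\ge3$ and $q_{\min}\ge\varepsilon q_{\max}$, so that $\xi_1>\dots>\xi_n$. Rescale $x$ so that
\begin{equation}\label{norm}
\max\big\{|G_4|,\ |G_6|,\ |v_{j,d}|\ (1\le d\le j)\big\}=1,
\end{equation}
and assume that all these quantities converge. Then $\wp$ tends to an elliptic, trigonometric or rational function. Let $E$ be the compact curve on which the limit lives. It is a torus in the first case and a sphere in the other two. The poles of $dx$ on the sphere will be called \emph{ends}.

The symbol $p^n+\sum\hbar^ju_j\,p^{n-j}$ tends to a function $H(p,x)$, with
\[
x^nH(s/x,x)=\sum_{d\ge0}H_d(s)\,x^d,\qquad H_d=\lim\Pi_d,\qquad H_0=\prod_l(s-\xi_l).
\]
Let $\Sigma_k$ be the smooth compact model of the curve $H(p,x)=k^n$ over $E$. In the variables $s=px$, $w=kx$, $t=1/k$ its equation is
\begin{equation}\label{curve}
\sum_{d\ge0}H_d(s)\,t^dw^d=w^n .
\end{equation}
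At $t=0$ this becomes the smooth plane curve $C\colon H_0(s)=w^n$. It has $n$ points $\infty_a$ at infinity, where $s/w=\omega^a$. Both $C$ and $\Sigma_k$ contain the points $O_l=(s,w)=(\xi_l,0)$.

Fix a large $R$. For large $k$, the $n$ circles over $|w|=R$, which we call \emph{necks}, cut $\Sigma_k$ into an inner part and $n$ outer sheets. The inner part is a small deformation of $C^\circ=C\cap\{|w|\le R\}$. The $a$-th outer sheet is a copy of $E$ minus a disc, and on it $p=p_a(x)$, with $p_a/k$ uniformly close to $\omega^a$.

The form $\alpha=p\,dx=s\,dw/w$ has zero periods on the necks. On a torus this is Cauchy's theorem. In the trigonometric case the residues at the two ends cancel, and in the rational case $p_a=\mathrm{const}+O(x^{-2})$.

Let $\gamma$ be a cohomology class, with zero periods on the necks, on $\Sigma_k$ punctured at the $O_l$ and over the ends. Restrict it to the inner part, identify that part with $C^\circ$, and subtract
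\[
\frac1n\sum_l(\operatorname{res}_{O_l}\gamma)\;d\log(s-\xi_l).
\]
The result has no residues and no periods on the necks. It therefore defines a class $\pr\gamma\in H^1(C,\C)$. The map $\pr$ is locally constant in $k$ and takes rational classes to rational classes. Put
\[
F(t)=\pr\alpha\in H^1(C,\C).
\]
This function is holomorphic near $t=0$. On $C$ we have $\alpha=ds+\frac1n\sum\xi_l\,d\log(s-\xi_l)$, so $F(0)=0$.

\begin{lemma}\label{inj}
If $F\equiv0$, then $H_d=0$ for all $d$ not divisible by $n$.
\end{lemma}

\begin{proof}
Let $d$ be the least exception. Transport a cycle from $C^\circ\setminus\{O_l\}$ to $\Sigma_k$ keeping $s$ fixed, and write $w=w_0e^{\ell}$ with $w_0^n=H_0(s)$. By \eqref{curve},
\[
e^{n\ell}=1+\sum_{j\ge1}t^jH_j\,w_0^{j-n}e^{j\ell}.
\]
Below degree $d$ only powers of $t^n$ occur. Hence the coefficient of $t^d$ in $\ell$ is $H_dw_0^{d-n}/n$. The period of $F$ is $-\oint\ell\,ds$, so all periods of $H_dw_0^{d-n}ds$ vanish.

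This form is holomorphic at the $O_l$. Integrate it over the difference of two adjacent lifts of $[\xi_{i+1},\xi_i]$. Since $\omega^d\ne1$, we get
\[
\int_{\xi_{i+1}}^{\xi_i}H_d\,|H_0|^{d/n-1}\,ds=0,\qquad i=1,\dots,n-1.
\]
The real and imaginary parts of $H_d$ thus have $n-1$ zeros each. Their degree is at most $n-2$, so $H_d=0$, a contradiction.
\end{proof}

\section{Hermite solutions and minors}

Here we prove that $F$ takes values in the complexification of a rational subspace that is isotropic for the cup product.

\subsection*{The cup product on $C$}
For $b\in\Z/2n$, let \emph{ray} $b$ be the half-line $\arg w=\pi b/n$. Let \emph{sector} $b$ be the closed sector between the rays $b-\frac12$ and $b+\frac12$. Order the roots $s_1,\dots,s_n$ of $H_0(s)=w^n$ by decreasing real part.

Suppose $\Re s_i=\Re s_{i+1}$. For real $\sigma,\eta$, the number $|H_0(\sigma+\ii\eta)|$ increases strictly with $|\eta|$. So the two roots are conjugate, or coincide at a real critical point, and $w^n$ is real. Take a real $\sigma\ne\Re s_i$ near $\Re s_i$. Then $|H_0(\sigma)|<|w^n|$, while $H_0(\sigma)-w^n$ has sign $(-1)^{i-1}$. Hence $w^n$ has sign $(-1)^i$. It follows that
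\begin{equation}\label{sep}
\Re s_i>\Re s_{i+1}\quad\text{throughout sector $b$, if $i+b$ is odd.}
\end{equation}
In that case $s_1,\dots,s_i$ run to the points $\infty_a$ with $a$ in
\[
I(i,b)=\{a\bmod n:\ a\in\Z,\ |2a+b|<i\},
\]
a set of $i$ consecutive residues. Both statements persist on $\Sigma_k$ for large $k$. For $|w|\le R$ this follows by continuity, and for $|w|\ge R$ it follows from $s/w\approx\omega^a$.

If $i+b$ is even and $0<i<n$, the pair $s_i,s_{i+1}$ has exactly one branch point in sector $b$. It comes from the critical point of $H_0$ in $(\xi_{i+1},\xi_i)$. The lifts of the half-integer rays therefore cut $C$ into bigons and quadrilaterals. There is one quadrilateral for each such $(i,b)$, with vertices $O_i,\infty_a,O_{i+1},\infty_{a'}$ in this order.

Let $c$ be a real cellular cochain, and let $c_{l,\beta}$ be its value on the lift of ray $\beta$ starting at $O_l$. It is a cocycle exactly when
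\begin{equation}\label{h}
h_{i,b}:=\sum_{l\le i}c_{l,b-1/2}=\sum_{l\le i}c_{l,b+1/2}\qquad(i+b\text{ odd},\ 0\le i\le n)
\end{equation}
and $h_{n,b}$ does not depend on $b$. Thus cocycles correspond bijectively to \emph{arrays} $h$ with $h_{0,b}=0$ and $h_{n,b}$ constant.

A bigon contributes nothing to the cup product. A quadrilateral contributes half the wedge product of the increments along its diagonals. These are $c_{i,b-1/2}-c_{i+1,b+1/2}$ and $c_{i,b+1/2}-c_{i,b-1/2}$. Hence the cup product is the $2$-form
\begin{equation}\label{Om}
\Omega=\frac12\sum_{\substack{0<i<n\\ i+b\text{ even}}}
(h_{i,b-1}+h_{i,b+1}-h_{i-1,b}-h_{i+1,b})\wedge(h_{i,b+1}-h_{i,b-1}).
\end{equation}

\subsection*{Minors}
Let $Z$ be an $n\times n$ matrix with columns indexed by $\Z/n$. For $i+b$ odd, let $Q_{i,b}(Z)$ be its minor with rows $1,\dots,i$ and columns $I(i,b)$. Put $Q_{0,b}=1$.

\begin{lemma}\label{minors}
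There are finitely many rational $\Omega$-isotropic subspaces of arrays whose union contains every finite limit $h_{i,b}=\lim\hbar\log|Q_{i,b}(Z_\hbar)|$, for any sequence of matrices $Z_\hbar$.
\end{lemma}

\begin{proof}
Substitute $d\log Q_{i,b}$ for $h_{i,b}$ in \eqref{Om}. This gives a $2$-form $\widetilde\Omega$ on the set $\mathcal U$ where no $Q_{i,b}$ vanishes. We claim that $\widetilde\Omega=0$.

The terms containing $\det Z$ cancel on summing over $b$. For $0<i<n$ the $Q_{i,b}$ are distinct irreducible polynomials. The terms containing $Q_{i,b}$ add up to $d\log Q_{i,b}\wedge d\log X$, where
\[
X=\frac{Q_{i,b+2}\,Q_{i-1,b-1}\,Q_{i+1,b-1}}{Q_{i,b-2}\,Q_{i-1,b+1}\,Q_{i+1,b+1}} .
\]
Let $Q'_{i,b}$ be the minor obtained from $Q_{i,b}$ by replacing row $i$ by row $i+1$. On the divisor $Q_{i,b}=0$, the Desnanot--Jacobi identity gives, up to signs,
\[
Q_{i-1,b+1}Q_{i+1,b+1}=Q_{i,b+2}\,Q'_{i,b},\qquad
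Q_{i-1,b-1}Q_{i+1,b-1}=Q_{i,b-2}\,Q'_{i,b}.
\]
So $X=\pm1$ on this divisor, and $\widetilde\Omega$ has no pole along it. Thus $\widetilde\Omega$ is a polynomial $2$-form. It is invariant under scaling of $Z$, so it is zero.

Take a smooth compactification of $\mathcal U$ with simple normal crossing boundary. A subsequence of $Z_\hbar$ converges to some point. Let $z_1,\dots,z_r$ be local equations of the boundary components through that point. Near it $Q_{i,b}=\text{unit}\cdot\prod_j z_j^{\nu_j(i,b)}$ with integer arrays $\nu_j$. Hence $h$ lies in the span of the $\nu_j$. The double residue of $\widetilde\Omega$ along $z_j=z_l=0$ is $\Omega(\nu_j,\nu_l)$, so this span is isotropic. Only finitely many spans arise.
\end{proof}

\subsection*{Asymptotics of solutions}
We need a standard fact about slowly varying systems; compare \cite{Co}.

\begin{lemma}\label{dom}
Let $A(\tau)$ be a matrix function on $\R$ or on $(-\infty,\tau_1]$, with $\|A\|\le c_1$ and $\|A'\|\le K\le c_1$. Suppose it has a simple eigenvalue $\mu(\tau)$ whose real part exceeds those of the others by at least $c_2>0$. For small $\hbar$, the system $\hbar Y'=AY$ has, up to a factor, exactly one solution whose direction stays in a fixed small neighbourhood of the eigenline of $\mu$ as $\tau\to-\infty$. Its direction is everywhere $O(\hbar K)$-close to that eigenline, and
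\[
\hbar\,(\log\|Y\|)'=\Re\mu+O(\hbar K).
\]
The constants depend only on $c_1$, $c_2$ and the size of $A$.
\end{lemma}

\begin{proof}
Choose $T$ so that $\exp(TA(\tau))$ contracts a fixed projective neighbourhood of the eigenline by the factor $1/4$. The propagator over $[\tau,\tau+\hbar T]$ differs from this matrix by $O(\hbar K)$, and the eigenline moves by $O(\hbar K)$. So the propagators map the neighbourhoods into one another, contract by $1/2$, and displace the centres by $O(\hbar K)$. Iteration from $-\infty$ gives the statements about the direction. The formula for the norm follows from the equation.
\end{proof}

\begin{lemma}\label{iso}
There is a rational isotropic subspace $V\subset H^1(C,\R)$ such that $F(t)\in V_\C$ for all small $t$.
\end{lemma}

\begin{proof}
By \eqref{norm} the shortest period has a positive lower bound. Let $r_0$ be a fifth of that bound. Outside the discs of radius $r_0$ about the lattice points, the $\hbar^ju_j$ and their derivatives are uniformly bounded.

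Take a reduced basis $\varpi_1,\varpi_2$ of the lattice, and assume that the directions of these periods converge. The four lines parallel to them at distance $r_0$ from $0$ avoid the discs and bound a rhombus. On these lines the roots $p$ of $p^n+\sum\hbar^ju_jp^{n-j}=k^n$ are $\omega^ak+O(1/k)$. So there is an open disc of large $k$ for which the numbers $\Re(p\,dx)/|dx|$ are uniformly separated along each line. Fix such a $k$ and consider the equation $\hbar^nL\Psi=k^n\Psi$.

\emph{Solutions on the rhombus.} Write the equation as a system for $(\hbar^j\Psi^{(j)})_{j<n}$ along one of the lines. Apply Lemma~\ref{dom} to its $i$-th exterior power, and to its $(n-i+1)$-th exterior power in the opposite direction. The resulting polyvectors are decomposable, being limits of decomposable ones. They give two spaces of solutions that meet in a line, and this line follows the $i$-th eigenline.

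We obtain a basis of solutions with $\hbar\Psi'/\Psi=p+o(1)$, one for each root $p$. By uniqueness they are eigenvectors of translation by the corresponding period. Their multipliers have distinct moduli.

All solutions are meromorphic in $\C$, so the translations by $\varpi_1$ and $\varpi_2$ commute. The four lines therefore give the same basis $\Psi_a$, $a\in\Z/n$; these are Hermite's solutions. The labels agree because adjacent sides share a vertex. After normalization,
\begin{equation}\label{bloch}
\hbar\Psi_a'/\Psi_a\to p_a,\qquad \hbar\log|\Psi_a|\to\varphi_a:=\Re\!\int p_a\,dx
\end{equation}
on the whole boundary of the rhombus.

\emph{A cocycle.} Suppose the lift of ray $\beta$ from $O_l$ to $\Sigma_k$ reaches the boundary of the rhombus at $x_\beta$, on sheet $a$. Put
\[
c_{l,\beta}=\Re\int_0^{x_\beta}(s_l-\xi_l)\,\frac{dx}{x}+\xi_l\log|x_\beta|-\varphi_a(x_\beta).
\]
The sum of $c$ over a closed edge path is the corresponding period of $\Re\alpha$. So $c$ is a cocycle representing $\Re F$. Let $i+b$ be odd. By \eqref{sep}, the sum $s_1+\dots+s_i$ is holomorphic in sector $b$. We may therefore move the path to ray $b$, and \eqref{h} becomes
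\begin{equation}\label{hint}
h_{i,b}=\Re\int_0^{x_b}\sum_{l\le i}(s_l-\xi_l)\frac{dx}{x}
+\sum_{l\le i}\xi_l\log|x_b|-\sum_{a\in I(i,b)}\varphi_a(x_b).
\end{equation}

\emph{Solutions on the rays.} Take solutions $\Phi_l=x^{m_l}(1+O(x))$ and write $\Phi_l=\sum_aZ_{la}\Psi_a$. The vector $Y(\Psi)=((\hbar x)^j\Psi^{(j)})_{j<n}$ satisfies $\hbar x\,dY/dx=A_\hbar(x)Y$. Here $A_\hbar$ is holomorphic and converges uniformly on the rhombus. The limit matrix has eigenvalues $s_l$, and $A_\hbar(0)$ has eigenvalues $\hbar m_l$.

By \eqref{sep}, Lemma~\ref{dom} applies to the $i$-th exterior power along ray $b$, with $\tau=\log|x|$. On $(-\infty,\tau]$ we may take $K=O(e^\tau)$, so the error term is integrable. The distinguished solution is $\mathbf Y=Y(\Phi_1)\wedge\dots\wedge Y(\Phi_i)$. Hence $\hbar\log\|\mathbf Y(x_b)\|$ tends to the sum of the first two terms of \eqref{hint}.

At $x_b$ the vectors $Y(\Psi_a)/\Psi_a$ tend to an eigenbasis, by \eqref{bloch}. The direction of $\mathbf Y$ tends to the wedge product of those with $a\in I(i,b)$. Thus
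\[
\|\mathbf Y(x_b)\|\asymp|Q_{i,b}(Z)|\prod_{a\in I(i,b)}|\Psi_a(x_b)|,
\]
and so $\hbar\log|Q_{i,b}(Z)|\to h_{i,b}$.

By Lemma~\ref{minors}, $\Re F$ lies in a fixed finite union of rational isotropic subspaces for all $k$ in our disc. By Baire's theorem it lies in one of them, $V$, on a smaller disc. A real functional vanishing on $V$ takes $F$ to a holomorphic function with zero real part there. This function is constant, and it is zero because $F(0)=0$.
\end{proof}

\section{Isotropic periods and holomorphic differentials}

The curves $\Sigma_k$ form a smooth projective family over a Zariski open subset $B$ of the $k$-line. We use three classical results.

\begin{enumerate}
\item[(a)] The local system $H^1(\Sigma_k,\C)$ decomposes as $\bigoplus S_j\otimes M_j$, compatibly with the Hodge decomposition and the polarization. The $S_j$ are irreducible, pairwise non-isomorphic local systems carrying polarized complex variations of Hodge structure. The $M_j$ are constant complex Hodge structures \cite[Prop.\,1.13]{D2}.
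\item[(b)] After a finite base change, the Jacobian is isogenous to $J_0\times J_1$. Here $J_0$ is constant and carries all monodromy invariants, and $J_1$ has no isotrivial factor \cite[Sect.\,4]{D1}.
\item[(c)] An algebraic section of $J_1$ with a single-valued logarithm is torsion (Manin \cite{M}; see also the appendix of \cite{BP}).
\end{enumerate}

Only two Hodge types occur in (a). So for each $j$, at least one of $S_j$ and $M_j$ has a single type. Note also that $V_\C$ is stable under conjugation and isotropic. By Riemann's inequality it contains no nonzero class of type $(1,0)$ or $(0,1)$.

\begin{lemma}\label{zero}
$F\equiv0$.
\end{lemma}

\begin{proof}
Near a neck the family has the equation $x\cdot w^{-1}=t$. So as $t\to0$, the curve $\Sigma_k$ degenerates to $C$ with a copy of $E$ attached at each $\infty_a$. The necks are separating cycles. The monodromy about $t=0$ is therefore trivial, and the Hodge structure tends to that of $H^1(C)\oplus H^1(E)^n$ \cite[Ch.\,III]{F}. On $H^1(\Sigma_k)$, the map $\pr$ is the projection to the first summand.

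\emph{Case 1: $E$ is a torus.} The form $\beta=dx/H_p$ is holomorphic on $\Sigma_k$, and $\pr\beta$ is the derivative of $F$ with respect to $k^n$. Let $W$ be the complex span of the classes of $\beta$ for small $t$. By analytic continuation, $W$ extends to the smallest local subsystem over $B$ containing $\beta$. By Lemma~\ref{iso}, $\pr W\subset V_\C$.

We have $W=\bigoplus S_j\otimes M_j'$ with subspaces $M_j'\subset M_j$. Each $M_j'$ has a single type. This is clear if $M_j$ does. Otherwise $S_j$ has a single type, and the claim follows from minimality, because $\beta$ has type $(1,0)$.

So $W$ is the sum of its $(1,0)$ and $(0,1)$ parts. By continuity this remains true at $t=0$, and then it is true of $\pr W\subset V_\C$. Hence $\pr W=0$ and $F=F(0)=0$.

\emph{Case 2: $E$ is a sphere.} Now $H^1(\Sigma_k)=H^1(C)$ for small $t$. Put $\alpha'=\alpha$ in the trigonometric case, and $\alpha'=\alpha-d(px)=-x\,dp$ in the rational case. Then $\pr\alpha'=F$. The form $\alpha'$ has only simple poles. They lie in the set $\mathcal P$ consisting of the $O_l$ and, in the trigonometric case, the points over the ends. After a finite base change, the points of $\mathcal P$ are disjoint sections.

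Let $W$ be the smallest rational local subsystem of $H^1(\Sigma_k\setminus\mathcal P)$ whose complexification contains $\alpha'$. As in Case 1, it is determined by the values of $\alpha'$ for small $t$. So its elements have zero periods on the necks, and $\pr W\subset V$. In particular the local system $W_0=W\cap H^1(\Sigma_k)$ is isotropic.

If $M_j$ has a single type, the Hermitian form is nondegenerate on every local subsystem of $S_j\otimes M_j$. So $W_0$ involves only those $S_j$ which have a single type, and these are unitary. The monodromy of $W_0$ also preserves a lattice, so it is finite. After another base change it is trivial and (b) holds.

Let $\gamma\in W$ be an integral class. Its residues, multiplied by $2\pi\ii$, form a divisor $D$ of degree zero. Let $\nu_D$ be the differential of the third kind with the same residues as $\gamma$ and with real periods. By the reciprocity law, $[\nu_D]-\gamma\in H^1(\Sigma_k,\R)$ is a logarithm of the section $D$ of the Jacobian. Monodromy changes this logarithm by elements of $W_0$, and $W_0$ lies in the part belonging to $J_0$.

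By (c), the $J_1$-component of $D$ is torsion. The $J_0$-component is a morphism from the completed base curve to $J_0$. The periods of its logarithm span the first homology of an abelian subvariety, on which the polarization is nondegenerate. These periods lie in the isotropic space $W_0$, so the morphism is constant. Thus $[\nu_D]$ is locally constant.

Contracting the $n$ rational components at $t=0$ gives a smooth family with fibre $C$. Any poles of $\nu_D$ on an outer sheet have opposite residues and merge at $\infty_a$. So $\nu_D$ tends to the differential with real periods
\[
\frac1n\sum_l(\operatorname{res}_{O_l}\gamma)\,d\log(s-\xi_l).
\]
Hence $\pr\nu_D=0$ for all small $t$.

The residues of $\alpha'$ are a complex linear combination of those of such classes $\gamma$. Subtracting the same combination of the $\nu_D$ leaves a holomorphic differential on $\Sigma_k$ with class $F\in V_\C$. Therefore $F=0$.
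\end{proof}

\begin{proof}[Proof of part $1)$ of the Theorem]
Infinitely many gap vectors would give a sequence as in Sect.\,3. By Lemmas~\ref{inj} and \ref{zero}, $H_d=0$ whenever $n\nmid d$. For $n=5$ and $n\ge7$ this includes $d=1,\dots,n-1$ and $d=4,6$. By \eqref{v2}, and since $u_{n,n}=0$, all quantities in \eqref{norm} tend to zero. This is a contradiction.
\end{proof}

\section{Prime orders}

Now let $n\ge5$ be prime, and assume only that $q_{\min}\to\infty$. The $\xi_l$ may coincide, so we use a different normalization. Let $\mathcal N$ be the set of positive integers not divisible by $n$.

\subsection*{The choice of scale}
By \eqref{tail}, $\Pi_d$ is a polynomial of weight $d$ in $G_4$, $G_6$, the $v_{j,e}$ with $e\le j$, and the variables $\sigma,\hbar$ of weight zero. By Hilbert's basis theorem, the ideal generated by the $\Pi_d$, $d\in\mathcal N$, is generated by those with $d\le d_0$. Here $d_0$ depends only on $n$, and we take $d_0>n$.

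For $d\in\mathcal N$ write
\begin{equation}\label{pf}
\frac{P_d(s)}{P_0(s)}=\sum_l\frac{r_{l,d}}{s-m_l},\qquad
r_{l,d}=\frac{P_d(m_l)}{P_0'(m_l)},\qquad \sum_lr_{l,d}=0 .
\end{equation}
By \eqref{v2}, $P_4$ and $P_6$ are not both zero. So we can rescale $x$ to make the largest $|r_{l,d}|$ with $d\le d_0$ equal to $1$. For these $d$, \eqref{pf} shows that the coefficients of $\Pi_d$ are $O(\hbar)$. Hence
\begin{equation}\label{small}
G_4,\ G_6,\ v_{j,e}=O(\hbar)\qquad(e\ge1).
\end{equation}
For $d>d_0$ in $\mathcal N$, express $\Pi_d$ through the generators, with coefficients of positive weight, and put $\sigma=\hbar m_l$. This gives $r_{l,d}\to0$. We may assume that all $r_{l,d}$ converge, that all ratios of gaps converge in $[0,\infty]$, and that each $q_i$ is constant modulo $n$.

Call the $i$-th gap \emph{active} if $\lim\sum_{l\le i}r_{l,d}\ne0$ for some $d\in\mathcal N$. Active gaps exist. Let $q=q_{i_0}$ be the longest, and put $s=m_{i_0}+qy$.

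The exponents whose coordinate $y$ stays bounded form a consecutive group. Let $y_l$ be their limits, and let $\eta_1>\dots>\eta_\nu$ be the distinct values among them; here $\nu\ge2$. Any gap bordering the group is inactive. So for $d\in\mathcal N$,
\begin{equation}\label{Rd}
q\,\frac{P_d}{P_0}\to R_d(y)=\frac{\text{a polynomial of degree}\le\nu-2}{(y-\eta_1)\cdots(y-\eta_\nu)} .
\end{equation}
We have $R_d=0$ for $d>d_0$. Some $R_d$ is nonzero, since the gap $q$ is active.

Let $\mathcal K=\prod_l\mathcal K_l$, where $\mathcal K_l=q$ for $l$ in the group and $\mathcal K_l=|m_l-m_{i_0}|$ otherwise. Then $|P_0|/\mathcal K\to\Theta(y)=\prod|y-y_l|$. Put
\[
\delta=\hbar q\le1,\qquad\Delta=\hbar^n\mathcal K .
\]
One exponent is at distance at least $1/(2\hbar)$ from $m_{i_0}$, so $\delta^{n-1}=O(\Delta)$.

Fix a disc $|y|\le y_0$ containing all the $\eta_j$ in its interior. In the variable $\sigma=\hbar s$ it is a disc $\mathcal D$ with centre $\sigma_0=\hbar m_{i_0}$ and radius $y_0\delta$. By \eqref{pf}, the maximum principle and Cauchy's estimates, we have on $\mathcal D$
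\begin{equation}\label{disc}
\Pi_0^{(l)}=O(\delta^{-l}\Delta),\qquad \Pi_d^{(l)}=O(\delta^{-l}\Delta/q)\quad(d\in\mathcal N).
\end{equation}

\begin{lemma}\label{paths}
There is no choice of the constants $u_{n,n}$ for which
\begin{equation}\label{star}
\sup_{\mathcal D}|\Pi_d|=o(\Delta/q)\qquad\text{for each }d=n,2n,3n,\dots
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{star}, and put $R_d=0$ for $n\mid d$. Each interval $[\eta_{j+1},\eta_j]$ is the limit of an interval $[m,m']$ between consecutive exponents. A solution $\sum_{s\ge m}f_sx^s$ with $f_m=1$ satisfies
\[
P_0(s)f_s=\lambda f_{s-n}-\sum_{d\ge1}P_d(s-d)f_{s-d}.
\]
At $s=m'$ the right side must vanish for all $\lambda$. It is a sum over increasing paths from $m$ to $m'$. A path has $\lambda$-steps of length $n$ and weight $\lambda$, and $P$-steps $s\to s+d$ of weight $-P_d(s)$. Each interior vertex $s$ contributes $1/P_0(s)$.

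Fix $D>0$ with $D\equiv m'-m\pmod n$. Taking the coefficient of $\lambda^{(m'-m-D)/n}$, we see that the sum over paths whose $P$-steps have total length $D$ is zero. We compute the limit of this sum.

Put $U(s)=|P_0(s)|^{1/n}$ for $m<s<m'$, and put $U(m)=U(m+1)$, $U(m')=U(m'-1)$. For a step $s\to s'$ define
\[
\chi(s,s')=\big(U(s)U(s')\big)^{(1-n)/2}\prod_{s<z<s'}U(z),
\]
where $z$ runs over integers. The product of $1/|P_0|$ over the interior vertices equals the product of $\chi$ over the steps, up to a factor independent of the path.

Let $\dist(s)=1+\min(s-m,m'-s)$. The first and second differences of $\log U$ are $O(\dist^{-1})$ and $O(\dist^{-2})$. Hence
\[
\chi(s,s+d)=U(s)^{d-n}e^{O(1/\dist(s))},\qquad \chi(s,s+n)=e^{O(1/\dist(s)^2)} ;
\]
in the second formula the first-order terms cancel by symmetry. The product of the exponential factors along a path is bounded above and below. If the $P$-steps of two paths all lie at distance at least $T$ from $m$ and $m'$, the paths coincide near these points. Their products then agree up to $1+O(1/T)$.

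Apart from these products and a common factor, the weight of a path is the product over its $P$-steps of
\[
V_d(s)=-\epsilon\,P_d(s)\,U(s)^{d-n}\,\mathcal K^{-d/n},
\]
where $\epsilon$ is the sign of $P_0$ on $(m,m')$. By \eqref{Rd} and \eqref{star}, $qV_d\to-R_d\Theta^{d/n}$ locally uniformly inside the interval. Moreover $U^n/\mathcal K=O(\dist/q)$, and $P_d/U^n=O(1/\dist)$ for $d\in\mathcal N$. Together with \eqref{star}, this gives the integrable bound
\[
qV_d=O\big((\dist/q)^{1/n-1}\big)\qquad(1\le d\le D).
\]

Once the ordered lengths of the $P$-steps are fixed, each step starts in a prescribed residue class modulo $n$. So our sum is a dominated Riemann sum for iterated integrals, with a factor $1/n$ for each $P$-step. Its limit is the coefficient of $t^D$ in $e^{f(t)}$, where
\[
f(t)=-\frac1n\sum_{d\in\mathcal N,\ d\le d_0}t^d\int_{\eta_{j+1}}^{\eta_j}R_d\,\Theta^{d/n}\,dy .
\]
All these coefficients vanish. Since $m'-m\not\equiv0\pmod n$, this means that
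\[
\sum_{a=0}^{n-1}\omega^{-a(m'-m)}e^{f(\omega^at)}=0 .
\]

Suppose $f\ne0$. Since $n$ is prime, the $f(\omega^at)$ are distinct polynomials without constant term. Their exponentials are linearly independent, which is impossible. So $f=0$ for each of the $\nu-1$ intervals. The real and imaginary parts of the numerator in \eqref{Rd} then have $\nu-1$ zeros each. Hence every $R_d$ vanishes, a contradiction.
\end{proof}

It remains to derive \eqref{star} from the failure of part 3) or part 2).

\begin{proof}[Proof of part $3)$]
Suppose $q_{\min}/q_{\max}^{5/6}\to\infty$. Then $\rho:=\hbar^{1/6}=o(\delta)$, and $G_w=O(\rho^w)$ by \eqref{small}. We claim that
\begin{equation}\label{odd}
v_{j,e}=O(\delta^{e-n}\Delta/q)\qquad\text{for odd $e<n$ and all $j$.}
\end{equation}
Use induction on $e$. For $j<e$ the bound follows from \eqref{tail}, which involves only smaller odd weights. The terms of $\Pi_e$ with $j\ge e$ form a polynomial of degree at most $n-e$. By \eqref{disc} and the case $j<e$, its derivatives at $\sigma_0$ satisfy the bound. This proves \eqref{odd}.

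For odd multiples $d$ of $n$, \eqref{tail} and \eqref{odd} give
\[
v_{j,d}=\sum_{e\le n-2}O(\rho^{d-e}\delta^{e-n})\,\Delta/q=o(\Delta/q).
\]
For even multiples, \eqref{tail} and \eqref{small} give
\[
v_{j,d}=O(\rho^{2n}+\hbar\rho^{n+2})=O(\hbar\rho^{n-1})=o(\delta^n/q)=o(\Delta/q).
\]
So \eqref{star} holds, contrary to Lemma~\ref{paths}.
\end{proof}

\begin{proof}[Proof of part $2)$]
Let $n=5$ and $q_{\min}\to\infty$. Put $\kappa=\Delta/\delta^2$. Then $\hbar^2\kappa=\Delta/q^2$, so it suffices to show that $\Pi_d=O(\hbar^2\kappa)$ on $\mathcal D$ for $d=5,10,15,\dots$

\emph{Odd $d$.} Since $u_2$ is even, $\Pi_1$ and $\Pi_3$ have degree at most $2$. By \eqref{disc}, $v_{j,1}$ and $v_{j,3}$ are $O(\kappa/q)$. Choose $u_{5,5}$ so that $\Pi_5(\sigma_0)=0$. Then \eqref{tail} gives $\Pi_5=O(\delta\hbar\kappa/q)=O(\hbar^2\kappa)$ on $\mathcal D$. For $d\ge15$ both $G_{d-1}$ and $G_{d-3}$ are $O(\hbar^2)$, so $\Pi_d=O(\hbar^2\kappa/q)$.

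\emph{Even $d\ge20$.} Here $G_d=O(\hbar^4)$ and $G_{d-2}v_{j,2}=O(\hbar^4)$. This suffices, because $\hbar^2\le\delta^2=O(\kappa)$.

\emph{The case $d=10$.} Write $a_j=v_{j,0}$. Since $G_8$ and $G_{10}$ are constant multiples of $G_4^2$ and $G_4G_6$,
\begin{equation}\label{ten}
\Pi_{10}=O\Big(\hbar\,|G_4|\Big(\hbar+\sum_{j=2}^5|a_j\sigma^{5-j}|\Big)\Big).
\end{equation}
This is $O(\hbar^2)$, so we may assume $\kappa\to0$. By \eqref{disc}, the polynomial
\[
\Pi_0=\sigma^5+a_2\sigma^3+a_3\sigma^2+a_4\sigma+a_5+O(\hbar)
\]
and its first two derivatives are $O(\kappa)$ at $\sigma_0$. Hence at least three of the $\xi_l$ equal $\xi=\lim\sigma_0$, and
\[
a_3=-10\sigma_0^3-3a_2\sigma_0+O(\kappa+\hbar).
\]
By \eqref{tail} and $u_{5,4}=0$,
\[
\Pi_4=3G_4\big(a_2\sigma^3-a_3\sigma^2+O(\hbar)\big)+v_{4,4}\,\sigma .
\]
By \eqref{disc}, $\sigma\Pi_4'-\Pi_4=O(\hbar\kappa)$ at $\sigma_0$. Substituting the value of $a_3$, we get
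\begin{equation}\label{G4}
G_4\Big(5\sigma_0^3\,(a_2+2\sigma_0^2)+O(\kappa+\hbar)\Big)=O(\hbar\kappa).
\end{equation}
The other two $\xi_l$ add up to $-3\xi$, so $\sum\xi_l^2\ge\frac{15}2\xi^2$. By \eqref{v2}, $a_2+2\sigma_0^2$ has a negative limit.

If $\xi\ne0$, then \eqref{G4} gives $G_4=O(\hbar\kappa)$, and \eqref{ten} gives the required bound.

If $\xi=0$, exactly three of the $\xi_l$ vanish. So $\delta^3=O(\Delta)$, that is, $\hbar\le\delta=O(\kappa)$. Now \eqref{G4} gives $G_4\sigma_0^3=O(\hbar\kappa)$. The bounds on $\Pi_0''$, $\Pi_0'$ and $\Pi_0$ give in turn $a_j=O(|\sigma_0|^{j-2}+\kappa)$ for $j=3,4,5$. The inner bracket in \eqref{ten} is thus $O(|\sigma_0|^3+\kappa)$ on $\mathcal D$, and again $\Pi_{10}=O(\hbar^2\kappa)$.

So \eqref{star} holds, contrary to Lemma~\ref{paths}.
\end{proof}

\section{Examples and applications}

\textbf{Example 1. Equal gaps.} The Lam\'e operators have exponents $g+1,-g$. Halphen's operators have exponents $1+q,\,1,\,1-q$. The natural continuation to order $n$ has all gaps equal to a number $q$ prime to $n$. For $n=4$ and $n=6$ every such $q$ occurs, on the lemniscatic and equianharmonic lattices respectively \cite[Sect.\,2.5.3]{ER}. By part 1), only finitely many $q$ occur for any other $n\ge5$. So an infinite series with equal gaps exists if and only if $n=2,3,4$ or $6$.

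\textbf{Example 2. Density.} The number of gap vectors with $q_{\max}\le T$ and exponents distinct modulo $n$ is asymptotic to $(n-1)!\,(T/n)^{n-1}$. By the Theorem, the number of those that occur is $o(T^{n-1})$ for every $n\ge7$. It is $O(T^{n-7/6})$ for prime $n\ge7$, and $O(T^3)$ for $n=5$. For all the remaining vectors, the Gr\"obner basis of Sect.\,2 is $\{1\}$.

\textbf{Example 3. One large gap.} Let $n\ge4$ be even. The $(n/2)$-th power of $\partial_x^2-g(g+1)\wp$ is finite-gap. For large $g$ it has one gap equal to $2g+3-n$, and all its other gaps equal $2$. So a lower bound on $q_{\min}$ cannot be dropped from part 1).

\textbf{Example 4. The orders $3$, $4$, $6$.} Lemmas~\ref{inj} and \ref{zero} hold for these orders too. Of the quantities in \eqref{norm}, only $G_6$ survives in the limit for $n=3,6$, and only $G_4$ for $n=4$. So along any sequence with $q_{\min}\ge\varepsilon q_{\max}\to\infty$, the $j$-invariant of the lattice tends to $0$ for $n=3,6$, and to $1728$ for $n=4$.

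\section{Concluding remarks and discussion}

The constants in the Theorem come from compactness arguments, and we give no numerical values for them.

The conjecture is not proved here in full. For $n=3,4,6$, Example~4 gives symmetry only in the limit. For $n\ge7$ we do not treat large gaps of very different sizes, beyond the range of part 3).

For prime $n$ the only missing step is the estimate \eqref{star}. It asks that the terms of weight divisible by $n$ be negligible near a cluster of exponents. For composite $n$ the end of the proof of Lemma~\ref{paths} also needs to be replaced, since $f$ may be invariant under a proper subgroup of the rotations.

\end{document}
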